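# Denominator vectors, dimension vectors and oriented cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every quiver with non-degenerate potential, we prove that the denominator vector of a non-initial cluster variable equals the dimension vector of its module if and only if all oriented cycles act on that module as zero. This follows from upper and lower bounds for each entry of the denominator vector. We also prove a conjecture of Buan, Marsh and Reiten. For arbitrary skew-symmetrizable matrices we characterize the equality of $d$-vectors and $f$-vectors, and we classify the mutation classes in which it holds for every initial seed.

## 1. Introduction

Let $B$ be a skew-symmetrizable $n\times n$ integer matrix, with initial cluster $x_1,\dots,x_n$. A cluster variable $x$ has a denominator vector $d(x)$ and an $f$-vector $f(x)$, the multidegree of its $F$-polynomial. We say that $B$ *satisfies* (d=f) if $d(x)=f(x)$ for all non-initial $x$. Fomin and Zelevinsky conjectured that this always holds [FZ4, Conjecture 7.17]. Fu and Keller [FK] gave a counterexample based on [BMR].

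Suppose that $B$ is skew-symmetric, with quiver $Q$. Let $W$ be a non-degenerate potential over $\mathbb C$, and let $J$ be the completed Jacobian algebra. Then $f(x)=\underline{\dim}\,M(x)$ for a finite-dimensional $J$-module $M(x)$ [DWZ2]. So (d=f) says that denominator vectors are dimension vectors.

### Previous results

* Acyclic quivers satisfy (d=f) [CK]. So do all matrices of finite type or of rank two [G].
* For all quivers, $d(x)\le\underline{\dim}\,M(x)$, and a necessary condition for equality is given in [DWZ2, Corollary 5.5].
* For mutation-acyclic quivers, Buan, Marsh and Reiten [BMR] proved that (d=f) forces $\dim e_kJe_k=1$ for all $k$. They proved the converse in tame type and conjectured it for all mutation-acyclic quivers. They also showed that a connected mutation-acyclic class satisfies (d=f) in every seed only in Dynkin type and in rank two. All denominators in affine type were computed in [BM].
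* Yurikusa [Y, Theorem 1.3] settled the case of surfaces: (d=f) holds exactly when the triangulation has neither loops nor arcs joining punctures, or the surface is a once-punctured torus. Except for once-punctured closed surfaces, this is equivalent to $\dim e_kJe_k=1$ for all $k$ [Y, Theorem 1.6]. The surface classes satisfying (d=f) in every seed are the Dynkin, Kronecker and Markov classes [Y, Corollary 1.5].

### New results

Our first theorem concerns an arbitrary quiver, a single cluster variable and a single vertex. The algebra $J$ may be infinite-dimensional.

**Theorem A.** *Let $(Q,W)$ be non-degenerate, let $k$ be a vertex, and let $x\ne x_k$ be a cluster variable. Regard $V=e_kM(x)$ as a module over the local algebra $R=e_kJe_k$. Then*
$$\max\{\dim\operatorname{soc}V,\ \dim\operatorname{top}V\}\ \le\ d_k(x)\ \le\ \max_{U\subseteq V}\dim\operatorname{top}U,$$
*where $U$ runs over the $R$-submodules of $V$. In particular:*

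1. *$d_k(x)=\dim V$ if and only if every oriented cycle starting at $k$ acts on $V$ as zero.*
2. *If $V$ is a direct sum of $m$ nonzero uniserial $R$-modules, then $d_k(x)=m$.*

Write $x_k^+$ for the cluster variable with $g$-vector $-\mathbf e_k$, when there is one. All the $x_k^+$ exist if $B$ has a reddening sequence: they form the last cluster of the sequence.

**Corollary B.** *Let $(Q,W)$ be non-degenerate.*

1. *$Q$ satisfies (d=f) if and only if every oriented cycle annihilates every $M(x)$.*
2. *If $e_kJe_k=\mathbb C$, then $d_k(x)=\dim e_kM(x)$ for all $x\neq x_k$.*
3. *If $x_k^+$ exists, the converse of (2) holds.*

Surfaces other than the once-punctured closed ones have reddening sequences [Mi]. So Corollary B extends [Y, Theorem 1.6] to all quivers with a reddening sequence. The hypothesis in (3) cannot be dropped, as the Markov quiver shows [Y, §1]. Part (2) contains the conjecture of Buan, Marsh and Reiten over $\mathbb C$. Section 4 proves that conjecture over any algebraically closed field.

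Now let $B$ be skew-symmetrizable. Choose positive integers $s_i$ such that $SB$ is skew-symmetric, where $S=\operatorname{diag}(s_1,\dots,s_n)$. Write $g^t(x)$ and $f^t(x)$ for the $g$- and $f$-vectors of $x$ with respect to a seed $t$.

**Theorem C.** *Fix an index $k$.*

1. *For a cluster variable $x\ne x_k$, we have $d_k(x)=f_k(x)$ if and only if $f_k(x)=-g_k^t(x)$ for some seed $t$ reached from the initial seed without mutating at $k$.*
2. *The following are equivalent:*

   *(a) $d_k(x)=f_k(x)$ for all $x\ne x_k$;*

   *(b) $\sum_i s_i\,g_i^t(x_k)f_i^t(x_k)=-s_k$ for every seed $t$ not containing $x_k$.*

   *If $x_k^+$ exists, they are also equivalent to each of:*

   *(c) $d_k(x_k^+)=f_k(x_k^+)$;*

   *(d) $f_k(x_k^+)=1$.*

Thus one computation along a reddening sequence decides (d=f). When $x_k^+$ does not exist, the criteria remain necessary and sufficient, but we do not claim a finite test.

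The *diagram* of $B$ has an arrow $i\to j$ of weight $\omega_{ij}=\sqrt{|b_{ij}b_{ji}|}$ whenever $b_{ji}>0$. A matrix of size $3$ is *mutation-cyclic* if every diagram in its mutation class is an oriented triangle.

**Theorem D.** *Let $B$ be skew-symmetrizable with connected diagram. Every matrix mutation-equivalent to $B$ satisfies (d=f) if and only if one of the following holds:*

* *$B$ is of finite type;*
* *$n=2$;*
* *$n=3$ and $B$ is mutation-cyclic.*

So the exceptional torus in [Y] belongs to an infinite family, and there are no further exceptions.

## 2. Two lemmas on $F$-polynomials

### Standard facts

Let $(\mathbf x_t,B_t)$ be the cluster pattern on the $n$-regular tree, with initial vertex $t_0$. For a cluster variable $x$, let $g^t(x)$, $F_x^t$, $f^t(x)$ and $d^t(x)$ be its data for principal coefficients at $t$. They depend only on $x$ and $t$ [CL, Proposition 6.1].

When an edge $t\overset{j}{-}t'$ is fixed, we omit $t$, write $B_t=(b_{il})$, and use primes for the data at $t'$. Put $[a]_+=\max(a,0)$. We use the following known results.

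**(F1)** $F$ has nonnegative coefficients and constant term $1$, and it contains the monomial $y^f$ ([GHKK], [FZ4, §5]). Moreover, $f^t(x)=0$ if and only if $x\in\mathbf x_t$ [FuG]. The separation formula [FZ4, Corollary 6.3] gives
$$d_j=\max_{v\in\operatorname{supp}F}\bigl(-g_j-(B_tv)_j\bigr).\tag{1}$$

**(F2)** Along an edge labelled $j$, we have $d_i'=d_i$ for $i\ne j$ [RS, Proposition 2.5]. Also
$$g'_j=-g_j,\qquad g'_i=g_i+[b_{ij}]_+[g_j]_+-[-b_{ij}]_+[-g_j]_+\quad(i\neq j),\tag{2}$$
$$(1+y_j)^{-[-g_j]_+}F(y)=(1+y'_j)^{-[g_j]_+}F'(y'),\tag{3}$$
where $y_j'=y_j^{-1}$ and $y_i'=y_iy_j^{[b_{ji}]_+}(1+y_j)^{-b_{ji}}$ for $i\neq j$. See [FZ4, §6], [NZ] and [FG, §3]. Rule (2) also holds for cluster monomials.

**(F3)** The pattern $(\mathbf x_t,-B_t)$ has the same cluster variables. In it, $x$ has $g$-vector $\bar g=g+B_tf$ and $F$-polynomial $\bar F(y)=y^fF(y^{-1})$ [FG, §2].

**(F4)** Given $x$ and $k$, there is a seed $t$, reached from $t_0$ without mutating at $k$, such that $g_i^t(x)\ge0$ for all $i\ne k$.

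Fact (F4) is a form of the enough $g$-pairs theorem of Cao and Li [CL, §4]. That theorem gives such a seed $t$ and a cluster monomial $\prod_{i\ne k}x_{i;t}^{a_i}$ whose initial $g$-vector agrees with that of $x$ outside coordinate $k$. Rule (2) for $j\ne k$ preserves this agreement. Hence $g^t_i(x)=a_i\geq 0$ for $i\ne k$.

### Slices

Fix $x$ and an edge labelled $j$. Write
$$F=\sum_{w:\,w_j=0}\phi_w(y_j)\,y^w,\qquad b^\pm(w)=\sum_i[\pm b_{ji}]_+w_i.$$
The recursion for $f$ in the next lemma is a form of one in [FG]. The relation between denominators and slices is in the spirit of [LP].

**Lemma 2.1.**

1. *$\deg\phi_0=[-g_j]_+$.*
2. *If $m=-g_j-(B_tw)_j\ge0$, then $(1+y_j)^m$ divides $\phi_w$. Hence $d_j\le f_j$.*
3. *We have $f'_i=f_i$ for $i\neq j$, and*
$$f_j+f'_j-\max\{b^+(f),b^-(f)\}=[g_j]_++[-\bar g_j]_+-[g_j-\bar g_j]_+ .$$
*This number is zero if and only if $g_j\bar g_j\le0$.*

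*Proof.* Comparing coefficients of $y^w$ in (3) gives
$$\phi_w(y)=y^{\,b^+(w)+[g_j]_+}\,(1+y)^{-g_j-(B_tw)_j}\,\phi'_w(y^{-1}).\tag{4}$$
Since $\phi'_0(0)=1$, this proves part 1. Together with (1), it proves part 2. It also shows that $\phi_w\ne0$ if and only if $\phi'_w\neq0$, so $f_i'=f_i$ for $i\ne j$.

Take $w=f-f_j\mathbf e_j$. Then $\deg\phi'_w=f'_j$. By (4), the order of $\phi_w$ at $0$ is $b^+(f)+[g_j]_+-f'_j$. By part 1 applied to $\bar F$, this order is also $f_j-[-\bar g_j]_+$. Therefore
$$f_j+f_j'=b^+(f)+[g_j]_++[-\bar g_j]_+ .$$
The formula in part 3 follows, because $b^-(f)-b^+(f)=g_j-\bar g_j$. Finally, $[a]_++[b]_+=[a+b]_+$ if and only if $ab\ge0$. ∎

### Tropical evaluation

A *tropical point* is a family $\xi=(\xi^t)$ of integer vectors obeying rule (2). The rule is unchanged when both $B_t$ and the vector change sign. So $g(x)$ and $-\bar g(x)$ are both tropical points. Put
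$$\langle \xi,v\rangle=\sum_is_i\xi_iv_i,\qquad F[\xi]=\max_{v\in\operatorname{supp}F}\langle\xi,v\rangle .$$
Part 1 below is the mutation formula for partial $F$-invariants of Cao, Fujita and Murakami [CFM], written for an arbitrary tropical point.

**Lemma 2.2.** *Let $g,F$ be the data of a cluster variable $x$.*

1. *For every tropical point $\xi$ and every edge labelled $j$,*
$$F'[\xi']-F[\xi]=s_j\bigl([g_j]_+[-\xi_j]_+-[-g_j]_+[\xi_j]_+\bigr).$$
2. *In every seed, $\langle g,v\rangle<0$ for all nonzero $v\in\operatorname{supp}F$.*

*Proof.* Substitute $y_i=\lambda^{s_i\xi_i}$ and let $\lambda\to+\infty$. From $s_jb_{ji}=-s_ib_{ij}$ and (2), we get $y_i'\sim c_i\lambda^{s_i\xi_i'}$ with constants $c_i>0$. Since $F$ and $F'$ have nonnegative coefficients, comparing growth exponents in (3) proves part 1.

Now take $\xi=g$. Both prefactors in (3) then tend to $1$. By (F1), part 2 at $t$ is equivalent to $F(y)\to1$, and part 2 at $t'$ is equivalent to $F'(y')\to1$. So part 2 passes along edges. It holds in a seed containing $x$, where $F=1$. ∎

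By part 1, the sum
$$(x\,\|\,z)=F_x^t[g^t(z)]+F_z^t[g^t(x)]\tag{5}$$
does not depend on $t$. This is Cao's $F$-invariant [C]. Both summands are nonnegative, and $(x_{i;t}\,\|\,z)=s_if_i^t(z)$. In particular we recover the symmetry from [FuG]:
$$s_k\,f_k(x_{i;t})=s_i\,f_i^t(x_k).\tag{6}$$

## 3. Proofs of Theorem A and Corollary B

We follow the conventions of [DWZ2], so $Q$ has $[b_{ji}]_+$ arrows $i\to j$. Let $\mathfrak m$ be the arrow ideal of $J$, and put $\mathfrak r=e_k\mathfrak me_k$. Then $R=\mathbb Ce_k\oplus\mathfrak r$. Every finite-dimensional $J$-module is annihilated by a power of $\mathfrak m$.

For a module $M$ and a vertex $i$, put $M_i=e_iM$ and
$$M_{\rm in}=\bigoplus_{a:\,l\to i}M_l,\qquad M_{\rm out}=\bigoplus_{b:\,i\to l}M_l .$$
There are maps
$$M_{\rm in}\xrightarrow{\ \alpha_i\ }M_i\xrightarrow{\ \beta_i\ }M_{\rm out}\xrightarrow{\ \gamma_i\ }M_{\rm in},\qquad \gamma_i\beta_i=0,\quad\alpha_i\gamma_i=0 .$$
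Here $\alpha_i$ and $\beta_i$ are given by the arrows, and $\gamma_i$ by the derivatives $\partial_{ba}W$.

By [DWZ2, Theorem 5.1], each cluster variable $x$ determines a family of indecomposable decorated representations, one for each seed, related by mutations. Their underlying modules $M^t=M^t(x)$ satisfy
$$F^t_x=\sum_v\chi\bigl(\operatorname{Gr}_v(M^t)\bigr)y^v,\tag{7}$$
where $\operatorname{Gr}_v$ is the variety of submodules of dimension vector $v$. If $x\notin\mathbf x_t$, the decoration is zero and
$$g_i^t(x)=\dim\ker\gamma_i-\dim M^t_i.\tag{8}$$
The module $M(x)$ is $M^{t_0}(x)$.

By (7), the restriction of $F^t_x$ to the $y_i$-axis is $(1+y_i)^{\dim(\operatorname{soc}M^t)_i}$. The restriction of $\bar F^t_x$ is $(1+y_i)^{\dim(\operatorname{top}M^t)_i}$. Lemma 2.1(1) therefore gives
$$\dim(\operatorname{soc}M^t)_i=[-g_i^t]_+,\qquad\dim(\operatorname{top}M^t)_i=[-\bar g^t_i]_+.\tag{9}$$

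**Lemma 3.1.** *Mutation at $j\neq k$ does not change, up to isomorphism, the pair consisting of $M_k$ and the image of $e_kJe_k$ in $\operatorname{End}_{\mathbb C}(M_k)$.*

*Proof.* We use the construction in [DWZ1, §10]. The premutation of $M$ has the same spaces at all vertices other than $j$. Arrows not incident with $j$ act as before, and a composite arrow $[ba]$ acts as $ba$. So every old cycle at $k$ acts as a new cycle at $k$.

A new path $a^*b^*$ through $j$ acts as a component of $-\gamma_j$, hence as an element of $J$. So every new cycle at $k$ acts as an element of $e_kJe_k$. The two algebras of operators on $M_k$ are thus equal.

Passing to the reduced part transports the module along an isomorphism of Jacobian algebras that fixes the vertex idempotents. This does not change the pair. ∎

### Proof of Theorem A

If $x$ is initial, all three terms are zero. Assume that $x$ is not initial, and put $M=M(x)$.

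*Upper bound.* We refine the count behind [DWZ2, Corollary 5.5]. Write $\alpha,\beta,\gamma$ for the maps at $k$. By (1), (7) and (8), there is a submodule $L\subseteq M$ with
$$d_k(x)=\dim V-\dim\ker\gamma+\dim L_{\rm out}-\dim L_{\rm in}.\tag{10}$$

Put $U=\beta^{-1}(L_{\rm out})\subseteq V$. The first arrow of any cycle at $k$ sends $U$ into $L$. Hence
$$\mathfrak rU\subseteq\alpha(L_{\rm in})\subseteq L_k\subseteq U,$$
and $U$ is an $R$-submodule.

Since $\gamma\beta=0$, the map $\beta$ embeds $V/U$ in $\ker\gamma/(\ker\gamma\cap L_{\rm out})$. Thus
$$\dim U\ge\dim V-\dim\ker\gamma+\dim(\ker\gamma\cap L_{\rm out}).$$
Since $\gamma(L_{\rm out})\subseteq L_{\rm in}$ and $\alpha\gamma=0$, we also have
$$\dim\mathfrak rU\le\dim L_{\rm in}-\dim\gamma(L_{\rm out}).$$
Subtract the second inequality from the first and use (10). This gives $\dim U/\mathfrak rU\ge d_k(x)$.

*Lower bound.* We use the change of seed by which Cao and Li [CL] proved positivity of $d$-vectors. Mutations at vertices other than $k$ preserve $d_k(x)$, by (F2). They preserve $\dim\operatorname{soc}V$ and $\dim\operatorname{top}V$, by Lemma 3.1. By (F4) we may therefore assume that $g_i\geq0$ for all $i\ne k$. If $x$ has become initial, then $V=0$ and $d_k(x)=0$. So assume $M\ne0$.

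By (9), the nonzero module $\operatorname{soc}M$ is concentrated at $k$ and has dimension $-g_k$. Let $v\in V$ satisfy $\mathfrak rv=0$. The submodule $\mathfrak mv$ vanishes at $k$, so its socle is zero, and hence $\mathfrak mv=0$. This shows that $\operatorname{soc}_RV=\operatorname{soc}_JM$. Taking $v=0$ in (1) gives
$$\dim\operatorname{soc}V=-g_k\le d_k(x).$$

For the top, apply (F4) to the pattern $(\mathbf x_t,-B_t)$. We may then assume that $\bar g_i\ge0$ for $i\neq k$, and again that $M\ne0$. By (9), $\operatorname{top}M$ is concentrated at $k$ and has dimension $-\bar g_k$. Hence $M=JV$ and $e_k\mathfrak mM=\mathfrak rV$, so $\operatorname{top}_RV=\operatorname{top}_JM$. Taking $v=f$ in (1) gives
$$\dim\operatorname{top}V=-\bar g_k\le d_k(x).$$

*The two consequences.* If $\mathfrak rV=0$, both bounds equal $\dim V$. Conversely, if $d_k(x)=\dim V$, the upper bound gives a submodule $U$ with $\dim U/\mathfrak rU\geq\dim V$. Then $U=V$ and $\mathfrak rV=0$. This proves (1).

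In (2), $\dim\operatorname{top}V=m$. Every submodule of $V$ has a filtration whose $m$ factors embed in the respective uniserial summands. These factors are cyclic, so the submodule is generated by $m$ elements. Both bounds therefore equal $m$. ∎

### Proof of Corollary B

Parts (1) and (2) follow from Theorem A(1). For (3), put $M=M(x_k^+)$, and let $S_i$ be the simple module at $i$.

An extension of $S_i$ by $M$ is obtained by adjoining a vector at $i$ and choosing its image in $M_{\rm out}$. The Jacobian relations say exactly that this image lies in $\ker\gamma_i$. Hence $\operatorname{Ext}^1_J(S_i,M)\cong\ker\gamma_i/\operatorname{im}\beta_i$, and (8) becomes
$$g_i=\dim\operatorname{Ext}^1_J(S_i,M)-\dim\operatorname{Hom}_J(S_i,M).$$
Since $g=-\mathbf e_k$, (9) gives $\operatorname{soc}M=S_k$. It follows that $\operatorname{Ext}^1_J(S_i,M)=0$ for all $i$.

So for every large $N$, the module $M$ is the injective hull of $S_k$ over $J/\mathfrak m^N$. Its space at $k$ is the dual of $e_k(J/\mathfrak m^N)e_k$, and is a faithful module over that algebra. If $d_k(x_k^+)=\dim M_k$, Theorem A(1) gives $\mathfrak r\subseteq\mathfrak m^N$ for all large $N$. The Jacobian ideal is closed, so $\bigcap_N\mathfrak m^N=0$ in $J$. Thus $\mathfrak r=0$. ∎

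## 4. The Buan–Marsh–Reiten conjecture over any algebraically closed field

Let $\mathcal C$ be the cluster category of an acyclic quiver over an algebraically closed field $K$, with suspension $\Sigma$. Let $T=\bigoplus T_i$ be a cluster-tilting object. The conjecture in the introduction of [BMR] states that if $\operatorname{End}_{\mathcal C}(T_i)=K$ for all $i$, then every cluster variable has a *$T$-denominator*. In particular, with respect to the cluster of $\Sigma T$, the non-initial variable of an object $X$ has denominator vector $(\dim\operatorname{Hom}(T_i,X))_i$.

An exchange pair $(X,X^*)$ has one-dimensional extension spaces and non-split triangles
$$X^*\to E\to X\xrightarrow{\ \epsilon\ }\Sigma X^*,\qquad X\to E'\to X^*\xrightarrow{\ \epsilon'\ }\Sigma X .$$
By [BMR, Proposition 2.3 and Theorem 3.2], the conjecture follows from the next statement.

**Proposition 4.1.** *Let $N$ be rigid with $\operatorname{End}(N)=K$, and suppose that $\Sigma N\not\cong X,X^*$. Then $\operatorname{Hom}(N,-)$ sends at least one of $X^*\to E\to X$ and $X\to E'\to X^*$ to a short exact sequence.*

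*Proof.* Suppose not. The long exact sequences give $i,j\in\{0,1\}$ and maps $u:\Sigma^iN\to X$ and $v:\Sigma^jN\to X^*$ with $\epsilon u\neq0$ and $\epsilon'v\ne0$. By symmetry we may assume $i\le j$.

The map $\operatorname{Hom}(X,\Sigma X^*)\to\operatorname{Hom}(\Sigma^iN,\Sigma X^*)$ induced by $u$ is nonzero. Its 2-Calabi–Yau dual is the map
$$\operatorname{Hom}(X^*,\Sigma^{i+1}N)\to\operatorname{Hom}(X^*,\Sigma X)=K\epsilon'$$
induced by $\Sigma u$, so this map is nonzero too. Hence $\epsilon'=(\Sigma u)w$ for some $w:X^*\to\Sigma^{i+1}N$. Since $\epsilon'v\ne0$, the map $wv:\Sigma^jN\to\Sigma^{i+1}N$ is nonzero.

If $j=i$, this contradicts rigidity. Otherwise $i=0$ and $j=1$. Then $wv$ is an automorphism of $\Sigma N$ that factors through the indecomposable object $X^*$. So $\Sigma N\cong X^*$, a contradiction. ∎

## 5. Proof of Theorem C

### Part (1)

We first show that, in any seed,
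$$g_i\ge0\ \text{ for all } i\ne k\quad\text{and}\quad d_k=f_k\qquad\Longrightarrow\qquad f_k=-g_k.\tag{11}$$
Take slices in direction $k$. By (1), there is $w$ with $\phi_w\ne0$ and $-g_k-(B_tw)_k=d_k=f_k$. By Lemma 2.1(2), $(1+y_k)^{f_k}$ divides $\phi_w$. Since $\deg\phi_w\le f_k$, we get $\phi_w(0)\ne0$, that is, $w\in\operatorname{supp}F$. But $w_k=0$, so $\langle g,w\rangle\ge0$. Lemma 2.2(2) forces $w=0$, which proves (11).

Both $d_k$ and $f_k$ are invariant under mutations at $j\ne k$. So (F4) and (11) prove the "only if" direction. The "if" direction follows from $-g_k^t\le d_k\le f_k$.

### An invariant

Put $z=x_k$. For the rest of this section, $g,\bar g,f$ denote the data of $z$. Define
$$q_t=-\langle g^t,f^t\rangle/s_k .$$

By (2) and $s_ib_{ij}=-s_jb_{ji}$, the entries of $Sg^{t'}$ are integer combinations of those of $Sg^t$, and conversely. Their greatest common divisor is therefore $s_k$ for every $t$. It follows that $q_t$ is an integer, and that $s_j=s_k$ whenever $z=x_{j;t}$. By (F1) and Lemma 2.2(2),
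$$q_t\geq1\quad\text{whenever } z\notin\mathbf x_t.\tag{12}$$

Since $SB_t$ is skew-symmetric, $\langle\bar g,f\rangle=\langle g,f\rangle$. Lemma 2.2(2), applied to $\bar F_z$, gives $\langle\bar g,f-v\rangle\le0$ for all $v\in\operatorname{supp}F_z$. Hence
$$F_z^t[-\bar g^t]=s_kq_t.\tag{13}$$
Lemma 2.2(1) with $\xi=-\bar g$ now shows that, along an edge $t\overset{j}{-}t'$,
$$s_k(q_{t'}-q_t)=s_j\bigl([g_j]_+[\bar g_j]_+-[-g_j]_+[-\bar g_j]_+\bigr).\tag{14}$$
In particular, $q_{t'}=q_t$ if and only if $g_j\bar g_j\le0$.

### Equivalence of (a) and (b)

By [FZ4, (7.7)], $d_k$ is the unique function $\delta$ on cluster variables that has the same initial values and satisfies
$$\delta(x_{j;t})+\delta(x_{j;t'})=\max\Bigl\{\sum_i[b_{ij}]_+\delta(x_{i;t}),\ \sum_i[-b_{ij}]_+\delta(x_{i;t})\Bigr\}\tag{15}$$
on every edge. Define $\delta(z)=-1$ and $\delta(x)=f_k(x)$ for $x\ne z$. Then (a) holds if and only if this function satisfies (15) on every edge. This is the numerical form of the exchange compatibility in [BMR].

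By (6), $\delta$ vanishes on the other variables of any cluster containing $z$. There are three kinds of edges.

* **Both clusters contain $z$.** Both sides of (15) are zero.
* **The edge exchanges $z$,** say $z=x_{j;t}$. Then $f^{t'}=\mathbf e_j$, $g_j^{t'}=-1$ and $s_j=s_k$. So $q_{t'}=1$, and $\delta(x_{j;t'})=1$ by (6). Both sides of (15) are zero.
* **Neither cluster contains $z$.** By (6), equation (15) becomes $f_j+f'_j=\max\{b^-(f),b^+(f)\}$. By Lemma 2.1(3) and (14), this holds if and only if $q_t=q_{t'}$.

Every seed not containing $z$ is joined, by edges of the third kind, to an end of an edge of the second kind at which $q=1$. Hence (a) holds if and only if $q_t=1$ for all seeds not containing $z$. This is (b).

### Conditions (c) and (d)

Clearly (a) implies (c). By (11), applied to $x_k^+$ at $t_0$, (c) implies (d).

Assume (d). The tropical points $g(x_k^+)$ and $-\bar g(z)$ agree at $t_0$, so they agree in every seed. By (5) and (13),
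$$s_k=s_kf_k(x_k^+)=(z\,\|\,x_k^+)\ge F_z^t[-\bar g^t]=s_kq_t$$
for all $t$. Together with (12), this gives (b). ∎

## 6. Proof of Theorem D

Condition (b) of Theorem C depends only on the variable $z$, and not on the choice of an initial seed containing it. Call $z$ *balanced* if it satisfies (b). Then every seed satisfies (d=f) if and only if every cluster variable is balanced.

For a cluster variable $z=x_{k;t_1}$, rescale its two tropical points by setting
$$p_i=\sqrt{s_i/s_k}\;g_i(z),\qquad p_i^*=-\sqrt{s_i/s_k}\;\bar g_i(z).$$
For either vector, rule (2) at $j$ reads as follows:

* if $p_j\geq0$, add $\omega_{ji}p_j$ to $p_i$ for every arrow $j\to i$;
* if $p_j\le0$, add $\omega_{ij}p_j$ to $p_i$ for every arrow $i\to j$;
* then replace $p_j$ by $-p_j$.

If mutation of a seed at $j$ produces $z$, then in that seed
$$p=-\mathbf e_j+\sum_{i\to j}\omega_{ij}\mathbf e_i,\qquad p^*=\mathbf e_j-\sum_{j\to i}\omega_{ji}\mathbf e_i.\tag{16}$$

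**Lemma 6.1.** *If $n=3$ and $B$ is mutation-cyclic, then every cluster variable is balanced.*

*Proof.* We first recall why all weights are at least $2$. Mutate alternately at the two ends of an arrow of weight $\omega$. The other weights form a doubly infinite positive sequence with $u_{i-1}+u_{i+1}=\omega u_i$. If $\omega<2$, this sequence is strictly concave, which is impossible for a positive sequence indexed by $\mathbb Z$.

Fix $z$ and a seed not containing it. Take a shortest path in the tree to that seed from a seed containing $z$. After each step, label the diagram as $m\to j\to l\to m$, where $j$ is the vertex just mutated. We claim that both $p$ and $p^*$ satisfy
$$p_m\ge\max(0,-p_j),\qquad p_l\le\min(0,-p_j).\tag{17}$$

After the first step, (16) gives the vectors $(\omega_{mj},-1,0)$ and $(0,1,-\omega_{jl})$, in the order $(m,j,l)$. Both satisfy (17).

Each later step is at $m$ or at $l$. After mutation at $m$, the new ordered triple of vertices is $(j,m,l)$, and the new coordinates are
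$$(p_j+\omega_{mj}p_m,\ -p_m,\ p_l).$$
They satisfy (17), because $p_j+\omega_{mj}p_m\ge p_m\ge0\geq p_l$. After mutation at $l$, the new ordered triple is $(m,l,j)$, and the new coordinates are
$$(p_m,\ -p_l,\ p_j+\omega_{jl}p_l).$$
They satisfy (17), because $p_j+\omega_{jl}p_l\le p_l\le0\le p_m$. This proves the claim.

So every step after the first is at a vertex $i$ with $p_ip_i^*\ge0$, that is, with $g_i\bar g_i\le0$. By (14), $q$ keeps the value $1$ that it has after the first step. ∎

**Lemma 6.2.** *Suppose that $n=3$, and that $B$ is connected, not of finite type and not mutation-cyclic. Then some cluster variable is not balanced.*

*Proof.* It suffices to find $z$ and a seed $t$ in which $p$ has a negative entry and $p_j>0>p_j^*$ for some $j$. Indeed, then $z\notin\mathbf x_t$, so $q_t\ge1$ by (12). By (14), mutation at $j$ makes $q$ larger than $1$.

Choose an acyclic seed. After relabelling and mutating at sinks and sources, its diagram is
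$$1\xrightarrow{a}2\xrightarrow{c}3,\qquad1\xrightarrow{b}3,\qquad a,c\geq1,\quad b\ge0 .$$
Let $z$ be the variable produced by mutation at $2$. In the displayed seed, $p=(a,-1,0)$ and $p^*=(0,1,-c)$. Mutating the displayed seed at $1$ gives
$$p=(-a,\ a^2-1,\ ab),\qquad p^*=(0,1,-c).$$
If $b>0$, take $j=3$. If $b=0$, mutate next at $3$ to get
$$p=(-a,\ a^2-1,\ 0),\qquad p^*=(0,\ 1-c^2,\ c).$$
If $a,c>1$, take $j=2$.

In the remaining case the diagram is a path with an arrow of weight $1$. Reorienting and relabelling it if necessary, we may assume it is $1\xrightarrow{a}2\xrightarrow{1}3$. Since the type is infinite, $a^2\geq3$. Mutation at $2$ gives the triangle
$$2\xrightarrow{a}1\xrightarrow{a}3\xrightarrow{1}2 .$$
Now let $z$ be the variable produced by mutating this triangle at $1$. Starting from the triangle, we compute:

| Step | Diagram | $p$ | $p^*$ |
|---|---|---|---|
| start | $2\to1\to3\to2$ | $(-1,\ a,\ 0)$ | $(1,\ 0,\ -a)$ |
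| $\mu_2$ | $1\to2\to3$ | $(a^2-1,\ -a,\ 0)$ | $(1,\ 0,\ -a)$ |
| $\mu_3$ | $1\to2\leftarrow3$ | $(a^2-1,\ -a,\ 0)$ | $(1,\ -a,\ a)$ |
| $\mu_1$ | $1\leftarrow2\leftarrow3$ | $(1-a^2,\ a^3-2a,\ 0)$ | $(-1,\ 0,\ a)$ |
| $\mu_2$ | $1\to2\to3\to1$ | $(a^4-3a^2+1,\ 2a-a^3,\ 0)$ | $(-1,\ 0,\ a)$ |

Since $a^2\ge3$, the last row has $p_2<0$ and $p_1>0>p_1^*$. ∎

*Proof of Theorem D.* Sufficiency follows from [G] in finite type and rank two, and from Lemma 6.1 in the mutation-cyclic case.

Conversely, suppose that every seed satisfies (d=f). If $n\le3$, Lemma 6.2 gives the conclusion. Suppose that $n\geq4$ and that $B$ is not of finite type.

The hypothesis passes to the mutation class of every principal submatrix of every $B_t$. Indeed, along mutations in a set $I$ of indices, the recursions for the $I$-coordinates of the $d$-, $c$- and $f$-vectors are those of the submatrix indexed by $I$.

Call an arrow *heavy* if its weight is at least $2$. A mutation class is of finite type if and only if none of its diagrams has a heavy arrow [FZ2, Theorem 1.8]. So we can choose a seed whose diagram has a heavy arrow, say between $1$ and $2$. This diagram is connected. By Lemma 6.2, every connected full subdiagram on three vertices that contains a heavy arrow is mutation-cyclic. It is therefore an oriented triangle with three heavy arrows.

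Choose a vertex $3$ adjacent to $1$ or $2$. Then $\{1,2,3\}$ is such a triangle. Choose a fourth vertex adjacent to one of these three. Applying the same observation to the triples containing that adjacent pair, we see that the fourth vertex is joined to each of $1,2,3$ by a heavy arrow. Hence all four triangles on these four vertices are oriented cycles.

But among the three arrows joining vertex $1$ to the other three vertices, two are both incoming or both outgoing. The triangle containing those two arrows is not an oriented cycle. This contradiction completes the proof. ∎
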